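# Scale-critical stability for the Boltzmann equation with a large potential in a Lipschitz domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cutoff Boltzmann equation with hard potentials, a large external potential and diffuse reflection in a bounded Lipschitz domain. A perturbation of equilibrium with arbitrary amplitude $M$ gives a global, exponentially decaying solution as soon as its Gaussian-weighted $L^3$ norm is below a constant independent of $M$. In particular, relative entropy below $cM^{-2}\log M$ suffices. The exponent $3$ and the order $M^{-2}\log M$ are both optimal for global existence in a fixed Gaussian-weighted $L^\infty$ space.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^3$ be a bounded connected Lipschitz domain with outer normal $n$. Let $\Phi\in C^{2,\alpha}(\mathbb R^3)$ for some $0<\alpha\le1$. No smallness is assumed, and we may take $\Phi$ compactly supported. Put
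$$H=\tfrac12|v|^2+\Phi(x),\qquad \mu=e^{-H},\qquad D=\partial_t+v\cdot\nabla_x-\nabla\Phi\cdot\nabla_v .$$
We consider
$$DF=Q(F,F):=Q^+(F,F)-F\,R(F),\qquad F(0)=F_0,\qquad F=\mu\,\mathcal JF\ \ \text{for }x\in\partial\Omega,\ v\cdot n<0. \tag{1.1}$$
Here $\mathcal JF(t,x)=\int (F/\mu)\,d\sigma_x$, where $d\sigma_x=(2\pi)^{-1}e^{-|v|^2/2}(v\cdot n)_+dv$ is a probability measure. The collision terms are
$$Q^+(F,G)=\iint B\,F(u')G(v')\,d\omega\,du,\qquad R(F)=\iint B\,F(u)\,d\omega\,du,$$
with $v'=v+((u-v)\cdot\omega)\omega$ and $u'=u+v-v'$. As in [KL],
$$B=|v-u|^\gamma b(\cos\theta),\qquad 0\le\gamma\le1,\qquad 0\le b\le C|\cos\theta|,$$
where $\theta$ is the angle between $v-u$ and $\omega$, and $b$ is not a.e. zero.

Let $w=(1+\|\Phi\|_\infty+H)^{1/2}$, which is comparable to $\langle v\rangle$. Let $X_{a,\beta}$ be the space with norm
$$\|f\|_{a,\beta}=\|w^\beta\mu^{-a}f\|_{L^\infty(\Omega\times\mathbb R^3)}.$$
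A *solution in $X_{a,\beta}$* is a function $F\ge0$ that is bounded in $X_{a,\beta}$ on bounded time intervals and satisfies (1.1) along almost every characteristic. Data are *admissible* if $F_0\ge0$ and $\iint (F_0-\mu)=0$. The relative entropy is
$$\mathcal E(F_0)=\iint\big(F_0\log(F_0/\mu)-F_0+\mu\big)\,dx\,dv .$$

### 1.2 Previous results

The small-amplitude theory is due to Guo [G] in bounded domains and to C. Kim [Ki] for large potentials on the torus. Large amplitudes were treated by Duan–Huang–Wang–Yang [DHWY], by Duan–Wang [DW] for diffuse reflection, and by Wang–Wang [WW] for large potentials.

The best result I know for (1.1) is that of J.-I. Kim and D. Lee [KL]. It is stated for $C^1$ domains, $\Phi\in C^3$ and $\beta>5$. For each $M\ge1$ there is an unspecified $\bar\epsilon(M)>0$ such that admissible data with $\|F_0-\mu\|_{1/2,\beta}\le M$ and $\mathcal E(F_0)\le\bar\epsilon(M)$ give a global solution, and
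$$\|F(t)-\mu\|_{1/2,\beta}\le CM^5e^{CM^5}e^{-\lambda t}.$$

Without external force there are analogues for specular reflection [DKL], polynomial tails [C] and $L^p_vL^\infty_x$ data [KK]. In all of these large-amplitude results the required smallness depends on the amplitude. The large-data theorems of [HJKLP, L] are set on the torus and assume a global solution satisfying a priori bounds.

Smallness in a scale-critical norm is known to suffice near vacuum in the whole space, for various kernels [A, CDP, HJ, HJKL, CSZ1]. Near a Maxwellian, [CSZ2] studies the stability threshold in spatial Sobolev spaces. Our data need no derivatives, and I know of no earlier critical $L^3$ theorem for (1.1), even when $\Phi=0$.

### 1.3 New results

Constants depend only on $\Omega,\Phi,B$ and the exponents involved.

**Theorem 1.** Let $0<a<1$ and $\beta\ge4$. There are $\varepsilon_0,\lambda,C>0$ and $k\ge1$ with the following property. If $F_0$ is admissible,
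$$M:=\|F_0-\mu\|_{a,\beta}<\infty\qquad\text{and}\qquad \varepsilon:=\|\mu^{-a}(F_0-\mu)\|_{L^3(\Omega\times\mathbb R^3)}\le\varepsilon_0,$$
then (1.1) has a unique global solution in $X_{a,\beta}$, and
$$\|\mu^{-a}(F(t)-\mu)\|_{L^3}\le C\varepsilon e^{-\lambda t},\qquad \|F(t)-\mu\|_{a,\beta}\le C(M+M^k)e^{-\lambda t}.$$

The main point is that $\varepsilon_0$ does not depend on $M$.

**Corollary 2.** Let $F_0$ be admissible, $M\ge2$ and $\beta\ge4$.

1. If $F_0\le M\mu^{a_0}$ with $0<a_0\le1$, and $\mathcal E(F_0)\le cM^{-2}\log M$, then Theorem 1 applies with $a=2a_0/3$.
2. If $\|F_0-\mu\|_{a,\beta}\le M$ and $\mathcal E(F_0)\le\exp(-CM^{2/(\beta-1)})$, then Theorem 1 applies with the same $a$ and $\beta$.

Part 2 with $a=1/2$ contains the theorem of [KL]. It makes the threshold explicit, replaces $M^5e^{CM^5}$ by a polynomial, and weakens the hypotheses on $\Omega$, $\Phi$ and the weight. For the same class of data, part 1 gives a polynomial threshold, with decay in $X_{1/3,\beta}$.

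**Theorem 3 (sharpness).** Assume also $b\ge c|\cos\theta|$, as for hard spheres. Fix $0<a<1$ and $\beta\ge4$. For every large $M$ there are admissible $F_0\in X_{a,\beta}$, of each of the following two types, for which (1.1) has no solution in $X_{a,0}$ on $[0,1]$.

1. $F_0\le M\mu$, $\ \mathcal E(F_0)\le CM^{-2}\log M$, and $\|w^\beta\mu^{-a}(F_0-\mu)\|_{L^p}\le CM^{1-3/p}$ for $1\le p\le3$.
2. $\|F_0-\mu\|_{a,\beta}\le M$ and $\mathcal E(F_0)\le\exp(-cM^{2/(\beta+1)})$.

Thus $L^3$ cannot be replaced by $L^p$ with $p<3$, and Corollary 2(1) is sharp up to the constant. Moreover, the optimal threshold in the norm of [KL] is stretched-exponentially small. What fails in Theorem 3 is the prescribed Gaussian decay in $v$; we do not claim that $F$ itself becomes unbounded.

### 1.4 Method and credit

We run $L^p$ energy estimates and control the gain term by the kinetic Strichartz estimate of Castella–Perthame [CP]. As in [CDP, HJ], the loss term enters through its sign. As in [DW], it also supplies the damping, but we only need a lower bound on $R(F)$ outside a set of times of bounded measure. Finitely many steps then lead from $L^3$ to $L^\infty$. Lemma 4 is a quantitative substitute for the transversality lemma used in [Ki, KL].

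The linear decay combines the compactness scheme of [G], test functions like those of [EGKM], and the Nečas inequality, whose use in hypocoercivity I learned from [AAMN]. The splitting in Step 2 of §6 follows [GMM]. Theorem 3 adapts the spreading argument of [PW]. No result of [KL] is used.

## 2. Characteristics

### Flights

Let $\varphi_\tau(x,v)=(X_\tau,\dot X_\tau)$ be the flow of $\ddot X=-\nabla\Phi(X)$ on $\mathbb R^6$. It preserves Lebesgue measure and $H$, hence also $\mu$ and $w$.

Let $\mathcal D=(0,T)\times\Omega\times\mathbb R^3$. Let $\Sigma_\pm$ be the parts of $(0,T)\times\partial\Omega\times\mathbb R^3$ where $\pm v\cdot n>0$, with the measure $|v\cdot n|\,dv\,dS\,dt$. A *flight* is a maximal piece of a trajectory lying in $\mathcal D$.

The map $(t,x,v)\mapsto\varphi_{-t}(x,v)$ on $\mathbb R\times\partial\Omega\times\mathbb R^3$ is locally Lipschitz with Jacobian $|v\cdot n|$. The area formula therefore gives two facts.

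- Almost every trajectory meets $\partial\Omega$ finitely often in bounded time, and always transversally.
- Summing a function over these crossings and integrating over trajectories gives its integral over $\Sigma_+\cup\Sigma_-$.

Hence the map from the end of a flight to its start preserves measure, and Green's formula holds. All differential relations below concern functions that are absolutely continuous on almost every flight. Traces are their values at the endpoints.

### Short times

The matrix $J(\tau)=D_vX_\tau$ solves $J''=-D^2\Phi(X_\tau)J$ with $J(0)=0$ and $J'(0)=I$. So there is $\tau_*>0$ such that $\|J(\tau)-\tau I\|\le|\tau|/2$ for $|\tau|\le\tau_*$. For $0<|\tau|\le\tau_*$ the map $v\mapsto X_\tau$ is then injective, and
$$\int\psi(X_\tau(x,v))\,dv\le8|\tau|^{-3}\int\psi(y)\,dy\qquad(\psi\ge0). \tag{2.1}$$

Thus $U(t)\psi=\psi\circ\varphi_{-t}$ maps $L^1_xL^\infty_v$ to $L^\infty_xL^1_v$ with norm at most $8|t|^{-3}$. It is unitary on $L^2$. By interpolation it maps $L^{8/5}_xL^{8/3}_v$ to $L^{8/3}_xL^{8/5}_v$ with norm at most $C|t|^{-3/4}$. The $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality in $t$ give
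$$\|U(t)\psi\|_{L^{8/3}_{t,x}L^{8/5}_v(0\le t\le\tau_*)}\le C\|\psi\|_{L^2(\mathbb R^6)}. \tag{2.2}$$

### The wall

A Lipschitz domain has uniform interior cones, and $X_{-\tau}=x-\tau(v+O(\tau))$. So there are $\tau_0\in(0,\tau_*]$ and $r_0>0$, and for each $x\in\bar\Omega$ a ball $\mathcal V_x\subset\{|v|\le2\}$ of radius $r_0$, such that
$$X_{-\tau}(x,v)\in\Omega\qquad(0<\tau\le\tau_0,\ v\in\mathcal V_x). \tag{2.3}$$
After halving $r_0$, we also have $v\cdot n(x)\ge r_0$ on $\mathcal V_x$ wherever $n(x)$ exists.

For $(t,x,v)\in\Sigma_+$, let $t_b$ be the time since the previous crossing and let $x_b=X_{-t_b}(x,v)$. For $\lambda>0$ put
$$\mathcal Wj(t,x)=\int \mathbf 1_{t_b<t}\,e^{-\lambda t_b}j(t-t_b,x_b)\,d\sigma_x(v).$$
By (2.3), $\mathcal W$ has norm at most some $\vartheta<1$ on $L^\infty$. On $L^1(e^{-\Phi}dS\,dt)$ it has norm at most $1$, because flights preserve $\mu|v\cdot n|\,dv\,dS\,dt$. Hence, uniformly in $T$,
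$$\|\mathcal W\|_{L^p(e^{-\Phi}dS\,dt)}\le\vartheta^{1-1/p}<1\qquad(1<p\le\infty). \tag{2.4}$$

### Long times

**Lemma 4.** For each $\lambda>0$ there are $r\in[2,\infty)$ and $C$ such that, for all $x\in\mathbb R^3$ and all Borel $\Theta\ge0$,
$$\int_0^\infty\!\!\int e^{-\lambda\tau}\langle v\rangle^{-4}\,\Theta(\tau,X_{-\tau}(x,v))\,dv\,d\tau\le C\|\Theta\|_{L^r(\mathbb R^4)}.$$

*Proof.* Since $X_{-\tau}(x,v)=X_\tau(x,-v)$, we may use the forward flow. Let $N\ge1$ be an integer, let $0<\delta\le1$, and let $s(J)$ denote the least singular value of $J$. We first claim that
$$|\{\tau\in[0,N]:s(J(\tau))<\delta\}|\le e^{CN}\delta. \tag{2.5}$$

Fix $\tau_1\in[0,N]$ and put $\mathsf P=J(\tau_1)$, $\mathsf Q=J'(\tau_1)$. Conservation of the Wronskian shows that $\mathsf Q^T\mathsf P$ is symmetric. Gronwall's inequality gives $|\mathsf P\xi|+|\mathsf Q\xi|\ge e^{-CN}|\xi|$.

Let $\mathsf A,\mathsf B$ solve the equation for $J$ with data $(I,0)$ and $(0,I)$ at $\tau_1$. On an interval of fixed length about $\tau_1$ we have $\|\mathsf A-I\|\le1/2$. There
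$$J=\mathsf A(\mathsf P+\mathsf S\mathsf Q),\qquad \mathsf S=\mathsf A^{-1}\mathsf B.$$
The Wronskian identities give $\mathsf S'=(\mathsf A^T\mathsf A)^{-1}\ge I/4$. In particular $\mathsf S$ is symmetric.

Suppose $\mathsf Q$ is invertible. The eigenvalues of the symmetric matrix $\mathsf P\mathsf Q^{-1}+\mathsf S(\tau)$ increase at speed at least $1/4$. So for $0<\eta\le1$, outside a set of times of measure $C\eta$, we have $|(\mathsf P+\mathsf S\mathsf Q)\xi|\ge\eta|\mathsf Q\xi|$ for all $\xi$. Since $|\mathsf P\xi|\le|(\mathsf P+\mathsf S\mathsf Q)\xi|+C|\mathsf Q\xi|$, we get $s(J)\ge c\eta e^{-CN}$ at those times.

If $\mathsf Q$ is singular, replace it by $\mathsf Q+z\mathsf P$ with $z$ real, let $z\to0$, and use Fatou's lemma. This matrix is invertible for small $z\ne0$, because its determinant is a polynomial that does not vanish at $z=i$. Covering $[0,N]$ by $CN$ intervals proves (2.5).

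Now let $\mathcal Q$ be a unit cube of velocities and let $E\subset\mathbb R^4$ be Borel. Put
$$\pi(E)=|\{(\tau,v)\in[0,N]\times\mathcal Q:(\tau,X_\tau(x,v))\in E\}|.$$
The matrix $J$ is $\alpha$-Hölder in $v$ with constant $e^{CN}$. Divide $\mathcal Q$ into at most $e^{CN}\delta^{-3/\alpha}$ cubes on which $J(\tau,\cdot)$ oscillates by at most $\delta/2$. If, for a given $\tau$, such a cube contains a point with $s(J)\ge\delta$, then $|X_\tau(x,v_1)-X_\tau(x,v_2)|\ge\frac\delta2|v_1-v_2|$ on that cube. Together with (2.5), this gives
$$\pi(E)\le e^{CN}\big(\delta+\delta^{-3-3/\alpha}|E|\big).$$

Hence $\pi(E)\le e^{CN}|E|^{1/(4+3/\alpha)}$. Also $\pi(E)\le N$. A geometric mean of these bounds gives $\pi(E)\le Ne^{\lambda N/2}|E|^{\theta_0}$ for some fixed $\theta_0\in(0,1)$.

Sum over $N$ and $\mathcal Q$. The image $\Pi$ of the measure $e^{-\lambda\tau}\langle v\rangle^{-4}dv\,d\tau$ then satisfies $\Pi(E)\le C\min(1,|E|^{\theta_0})$. With $r=2/\theta_0$, Chebyshev's inequality yields
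$$\int\Theta\,d\Pi\le C\int_0^\infty\min\big(1,\|\Theta\|_r^2\,l^{-2}\big)\,dl\le C\|\Theta\|_r .\qquad\square$$

## 3. A transport estimate

For functions on $\mathcal D$ and $2\le p<\infty$, define
$$\|u\|_{Z_p}=\|u\|_{L^{4p/3}_{t,x}L^{4p/5}_v},\qquad \|u\|_{Y_p}=\sup_t\|u(t)\|_{L^p}+\|u\|_{L^p(\mathcal D)}+\|u\|_{Z_p},$$
$$\|S\|_{N_p}=\sup\Big\{\int_{\mathcal D}|S|\,\psi^{p-1}:\ \psi\ge0,\ \|\psi\|_{Y_p}\le1\Big\}.$$
Hölder's inequality gives
$$\|S\|_{N_p}\le\|S\|_{L^p(\mathcal D)},\qquad \|S\|_{N_3}\le\|S\|_{L^2_{t,x}L^6_v},\qquad \|S\|_{N_p}\le\|S\|_{L^{p/2}_{t,x}L^\infty_v}\ \ (p\ge5). \tag{3.1}$$
For the last bound, interpolate between $L^p(\mathcal D)$ and $Z_p$ with parameter $4/(p-1)$. This controls $\psi$ in $L^{p(p-1)/(p-2)}_{t,x}L^{p-1}_v$.

**Lemma 5.** Let $\lambda>0$ and $W=w^m\mu^{-a}$, with $m\ge0$ and $0<a<1$. Suppose $\phi,S\ge0$, the function $w^{4/p}W(\phi+S)$ is bounded, and
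$$D\phi+\lambda\phi\le S,\qquad \phi\le\mu\,\mathcal J\phi\ \text{ on }\Sigma_- .$$
Then, with $C$ independent of $T$,
$$\|W\phi\|_{Y_p}\le C\big(\|W\phi(0)\|_{L^p}+\|WS\|_{N_p}\big).$$

*Proof.* The boundedness assumption makes all $Y_p$ norms below finite.

First let $u\ge0$ satisfy $Du+\lambda u\le S'$ with $S'\ge0$ and arbitrary inflow. Put
$$\mathcal B=\|u(0)\|_p^p+\|u\|^p_{L^p(\Sigma_-)}+p\int_{\mathcal D} S'u^{p-1}.$$
Green's formula for $u^p$ bounds $\sup_t\|u(t)\|_p^p$, $\ p\lambda\|u\|^p_{L^p(\mathcal D)}$ and $\|u\|^p_{L^p(\Sigma_+)}$ by $\mathcal B$. Green's formula for $e^{p\lambda t}u^p$ gives $\sum_i\|u(i\tau_*)\|_p^p\le C\mathcal B$.

Extend $u$ and $S'$ by zero outside $\mathcal D$, and let $I_i=[i\tau_*,(i+1)\tau_*]$. On the trajectory that passes through $z\in\mathbb R^6$ at time $i\tau_*$, the value of $u^p$ during $I_i$ is at most
$$u_i^*(z)=u^p(i\tau_*,z)+\sum_{\text{entries into }\Omega\text{ during }I_i}u^p+p\int_{I_i}S'u^{p-1}\,dt .$$
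Applying (2.2) to $(u_i^*)^{1/2}$ gives $\|u\|^p_{Z_p(I_i)}\le C\|u_i^*\|_{L^1}$. Moreover $\sum_i\|u_i^*\|_{L^1}\le C\mathcal B$. Since $4p/3\ge p$, we obtain $\|u\|^p_{Z_p}\le C\mathcal B$. Young's inequality now gives
$$\|u\|_{Y_p}+\|u\|_{L^p(\Sigma_+)}\le C\big(\|u(0)\|_p+\|u\|_{L^p(\Sigma_-)}+\|S'\|_{N_p}\big). \tag{3.2}$$

Next let $\phi_1$ solve $D\phi_1+\lambda\phi_1=S$ with $\phi_1(0)=\phi(0)$ and zero inflow. Put $j=\mathcal J\phi$. Integration along flights gives
$$\phi\le\phi_1+\mathbf 1_{t_b<t}\,e^{-\lambda t_b}\mu\,j(t-t_b,x_b),\qquad j\le\mathcal J\phi_1+\mathcal Wj, \tag{3.3}$$
where $t_b,x_b$ are defined at interior points in the same way as on $\Sigma_+$. By (2.4) and Hölder's inequality,
$$\|W\phi\|_{L^p(\Sigma_-)}\le C\|j\|_p\le C\|\mathcal J\phi_1\|_p\le C\|W\phi_1\|_{L^p(\Sigma_+)}.$$
Apply (3.2) to $W\phi_1$ and then to $W\phi$. $\square$

## 4. Collision estimates and local existence

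Fix $0<a<1$. Write $v'=v+y$, $u'=v+z$ and $u=v+y+z$, so that $y\perp z$. Define
$$\Gamma(g_1,g_2)(v)=\int g_1(v+y)\,g_2(v+z)\,d\pi_v,$$
$$d\pi_v=|u-v|^\gamma|\cos\theta|\,e^{-a|u|^2/2}\,d\omega\,du=2|y+z|^{\gamma-1}e^{-a|u|^2/2}\,\delta(y\cdot z)\,dy\,dz .$$
The second form is Carleman's, and it shows that $\Gamma$ is symmetric. By conservation of energy,
$$\mu^{-a}Q^+(\mu^ag_1,\mu^ag_2)\le C\,\Gamma(g_1,g_2)\qquad(g_1,g_2\ge0). \tag{4.1}$$

We need two bounds on $\pi_v$. First integrate over $z\in y^\perp$, using $|y+z|^{\gamma-1}\le1+|z|^{-1}$. Second, use $|y|=|u-v||\cos\theta|$ and $|z|=|u-v|\sin\theta$. For $\psi\ge0$, and for $0\le i,j<2$ with $i+j<3$, these give
$$\int\psi(y)\,d\pi_v\le C\int\frac{\psi(y)}{|y|}\,dy,\qquad \int|y|^{-i}|z|^{-j}d\pi_v\le C\langle v\rangle^{\gamma-i-j}. \tag{4.2}$$

Put $\nu=R(\mu)\ge\nu_0>0$ and $Kf=Q^+(f,\mu)+Q^+(\mu,f)-\mu R(f)$. With $\hat y=y/|y|$ we have
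$$a|u|^2+(1-a)|u'|^2\ge c(|y|^2+|u'|^2),\qquad u'\cdot\hat y=v\cdot\hat y.$$
Integrating over $z$ as before, we find for $g\ge0$ that
$$\mu^{-a}\big[Q^+(\mu^ag,\mu)+Q^+(\mu,\mu^ag)+\mu R(\mu^ag)\big]\le \bar Kg:=C\int\frac{e^{-c|y|^2-c(v\cdot\hat y)^2}}{|y|}\,g(v+y)\,dy. \tag{4.3}$$

**Lemma 6.** The following hold for nonnegative functions and $m\ge0$, with norms taken in $v$.

- (a) $\|\Gamma(g,g)\|_6\le C\|g\|_{12/5}^2$.
- (b) $\|w^m\Gamma(g,g)\|_\infty\le C\|g\|_{12/5}\|w^mg\|_4$.
- (c) $\|w^{m+1/3}\Gamma(g_1,g_2)\|_\infty\le C\|w^mg_1\|_s\|w^mg_2\|_s$ if $m\ge2$ and $3\le s<\infty$.
- (d) $\|w^{m+1/2}\bar Kg\|_r\le C\|w^mg\|_s$ if $2\le s\le r\le\infty$ and $\frac1s-\frac1r<\frac13$. Also $\|\bar Kg\|_\infty\le C\|g\|_{12/5}$.
- (e) For $2\le p<\infty$ and $\eta>0$ there is $L$ such that $\|w^m\bar Kg\|_p\le\eta\|w^mg\|_p+C_\eta\|g\|_{L^2(|v|\le 2L)}$.

*Proof.* (a) Write $g(v')g(u')=(g(v')|y|^{5/24})(g(u')|z|^{5/24})(|y||z|)^{-5/24}$. Hölder's inequality with exponents $(12/5,12/5,6)$ and (4.2) give
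$$\Gamma(g,g)^6\le C\langle v\rangle^{-3/2}\big(g^{12/5}*|\cdot|^{-1/2}\big)^5 .$$
Since $\sup_{v_0}\int|v-v_0|^{-5/2}\langle v\rangle^{-3/2}dv<\infty$, Minkowski's inequality proves (a).

(b), (c) Let $s_1,s_2<\infty$ satisfy $1/s_1+1/s_2=2/3$. Insert the factors $|y|^{\pm1/s_1}$ and $|z|^{\pm1/s_2}$. Hölder's inequality with exponents $(s_1,s_2,3)$ and (4.2) give
$$\Gamma(g_1,g_2)\le C\langle v\rangle^{-1/3}\|g_1\|_{s_1}\|g_2\|_{s_2}.$$
Since $\langle v\rangle\le\langle v'\rangle+\langle u'\rangle$, we also have
$$w^m\Gamma(g_1,g_2)\le C\Gamma(w^mg_1,g_2)+C\Gamma(g_1,w^mg_2).$$
The pair $(12/5,4)$ gives (b). For (c), put the weighted factor in $L^s$. The other factor satisfies $\|g_i\|_{s_1}\le C\|w^2g_i\|_s$ when $1/s_1=2/3-1/s$.

(d) Moving $w^m$ inside $\bar K$ only changes the constants in its kernel. The integral of that kernel in $y$ is at most $C\int_{S^2}e^{-c(v\cdot\omega)^2}d\omega\le C/\langle v\rangle$. By Cauchy–Schwarz,
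$$(w^{m+1/2}\bar Kg)^2\le C\,k_0*(w^mg)^2,\qquad k_0=|y|^{-1}e^{-c|y|^2}.$$
Since $k_0\in L^q$ for $1\le q<3$, Young's inequality gives the first claim. The second follows from $k_0\in L^{12/7}$.

(e) The part where $|v|>L$ has small norm by (d). The parts where $|y|<1/L$ or $|y|>L$ have small norm by Young's inequality. The remaining kernel is bounded and compactly supported. $\square$

**Linear problems.** Consider $D\phi+r\phi=S$ with diffuse reflection, where $r\ge0$ is locally bounded. Integration along flights reduces this problem to $j=\mathcal J\phi_1+\mathcal W'j$. Here $\phi_1$ is the solution with zero inflow, and $\mathcal W'$ is a positive operator with $e^{-\lambda t}|\mathcal W'j|\le\mathcal W(e^{-\lambda t}|j|)$.

By (2.4) there is a unique solution bounded in $X_{a,m}$. It is nonnegative if the data are. For $T\le1$, with $C$ independent of $r$,
$$\sup_t\|\phi\|_{a,m}\le C\big(\|\phi(0)\|_{a,m}+T\sup_t\|S\|_{a,m}\big). \tag{4.4}$$
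The operator $K$ is bounded on $X_{a,m}$ by Lemma 6(d). So a term $K\phi$, or a velocity cutoff of it, may be added by iteration.

**Lemma 7.** Let $\beta\ge4$, $F_0\ge0$ and $\|F_0\|_{a,\beta}\le M'$ with $M'\ge1$. Then (1.1) has a solution on $[0,c/M']$ with $\|F(t)\|_{a,\beta}\le CM'$. Solutions in $X_{a,\beta}$ are unique and conserve mass.

*Proof.* By Lemma 6(c) with $s=12$, the operator $Q^+$ is bounded and bilinear on $X_{a,m}$ for $m\ge3$. Starting from $F^0=0$, solve
$$DF^{i+1}+R(F^i)F^{i+1}=Q^+(F^i,F^i)$$
with datum $F_0$ and diffuse reflection. By (4.4), the iterates are nonnegative and bounded by $CM'$ in $X_{a,\beta}$ if $T\le c/M'$.

The difference $d^i=F^{i+1}-F^i$ solves
$$Dd^i+R(F^i)d^i=Q^+(d^{i-1},F^i)+Q^+(F^{i-1},d^{i-1})-F^iR(d^{i-1}).$$
The right side has $X_{a,\beta-1}$ norm at most $CM'\|d^{i-1}\|_{a,\beta-1}$. So the iteration contracts in $X_{a,\beta-1}$, and the same estimate gives uniqueness. Green's formula gives conservation of mass. $\square$

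## 5. Linear decay in $L^2$

In this section $\|f\|=\|\mu^{-1/2}f\|_{L^2_{x,v}}$ and $\bar f=f-\mu\iint f/\iint\mu$.

**Lemma 8.** There is $\lambda_1>0$ with the following property. Suppose $Df+\nu f-Kf=q$ with diffuse reflection, and $f,q$ are bounded in $X_{3/4,0}$ on bounded time intervals. Then
$$\|\bar f(t)\|\le Ce^{-\lambda_1t}\|f(0)\|+C\int_0^te^{-\lambda_1(t-s)}\|q(s)\|\,ds .$$

We use two classical facts.

- Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(e^{-|v|^2/2}dv)$, and let $P$ be the orthogonal projection onto $\operatorname{span}\{1,v,|v|^2\}$. The linearized collision operator $\mathcal L$ is self-adjoint, $\mathcal LP=0$, and $\langle\mathcal LG,G\rangle\ge c\langle G-PG,G-PG\rangle$ (see [CIP, G]).
- On a bounded Lipschitz domain, for every integer $l$, we have $\|U\|_{H^l}\le C(\|U\|_{H^{l-1}}+\|\nabla U\|_{H^{l-1}})$. This is the Nečas inequality (see [AG]).

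*Proof.* First let $q=0$, and let $f=\mu G$ have zero mass. Then $DG=-e^{-\Phi}\mathcal LG$. Green's formula shows that $\|f(t)\|$ is nonincreasing and that, with $T=1$,
$$\|f(1)\|^2+c\int_{\mathcal D}(G-PG)^2\mu+\int_{\Sigma_+}(G-\mathcal Jf)^2\mu\le\|f(0)\|^2. \tag{5.1}$$

We claim that $\|f(1)\|\le\vartheta_1\|f(0)\|$ for a fixed $\vartheta_1<1$. Otherwise there are zero-mass solutions $f_i=\mu G_i$ with $\|f_i(0)\|=1$ and $\|f_i(1)\|\to1$. Both integrals in (5.1) then tend to zero.

*Compactness.* Write $PG_i=\mathsf a_i+\mathsf b_i\cdot v+\mathsf c_i|v|^2$. The coefficients $U_i=(\mathsf a_i,\mathsf b_i,\mathsf c_i)$ are bounded in $L^2(\mathcal O)$, where $\mathcal O=(0,1)\times\Omega$. The coefficients of the cubic polynomial $(\partial_t+v\cdot\nabla_x)PG$ are
$$\mathbb AU=\big(\nabla\mathsf c,\quad \partial_t\mathsf c\,I+\nabla^{\rm sym}\mathsf b,\quad \partial_t\mathsf b+\nabla\mathsf a,\quad \partial_t\mathsf a\big).$$

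For each polynomial $\mathsf p(v)$, the equation shows that $\partial_t\langle G_i,\mathsf p\rangle+\operatorname{div}_x\langle G_i,v\mathsf p\rangle$ is bounded in $L^2(\mathcal O)$. Since $G_i-PG_i\to0$, it follows that $\mathbb AU_i$ is precompact in $H^{-1}(\mathcal O)$.

Every third derivative of $U$ is a linear combination of second derivatives of $\mathbb AU$. To check this, compute modulo derivatives of $\mathbb AU$.

- $\nabla\mathsf c\equiv0$ gives $\nabla\nabla^{\rm sym}\mathsf b\equiv0$, hence $\nabla^2\mathsf b\equiv0$.
- $\partial_t^2\mathsf b\equiv-\nabla\partial_t\mathsf a\equiv0$. So all third derivatives of $\mathsf b$ vanish.
- $\partial_t^3\mathsf c\equiv-\partial_t^2\partial_{x_1}\mathsf b^1\equiv0$ and $\nabla^3\mathsf a\equiv-\nabla^2\partial_t\mathsf b\equiv0$.

Three applications of the Nečas inequality on $\mathcal O$ therefore give
$$\|U\|_{L^2(\mathcal O)}\le C\big(\|\mathbb AU\|_{H^{-1}(\mathcal O)}+\|U\|_{H^{-1}(\mathcal O)}\big).$$
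So a subsequence of $G_i$ converges strongly in $L^2(\mathcal D,\mu)$. Its limit $G=\mathsf a+\mathsf b\cdot v+\mathsf c|v|^2$ has norm one and zero mass.

*The limit vanishes.* Let $\chi\in C_c^\infty((0,1)\times\mathbb R^3)$, and let the polynomial $\mathsf p$ be orthogonal to all affine functions of $v$. Apply Green's formula to $G_i\chi\,\mathsf p\,e^{-|v|^2/2}$.

On the boundary, $G_i=\mathcal Jf_i+(G_i-\mathcal Jf_i)\mathbf 1_{\Sigma_+}$. The first part contributes nothing, since $\langle\mathsf p,v\cdot n\rangle=0$. The second part tends to zero by (5.1), and so does the collision term. The force term vanishes in the limit, because $\nabla_vG$ is affine in $v$.

Hence, after extending $G$ by zero, $(\partial_t+v\cdot\nabla_x)G$ is affine in $v$ as a distribution on $(0,1)\times\mathbb R^3$. Its cubic part gives $\nabla\mathsf c=0$ on $\mathbb R^3$, so $\mathsf c=0$. Its quadratic part gives $\partial_{x_l}\mathsf b^l=0$ for each $l$, so $\mathsf b=0$ by compact support. The interior equation then makes $\mathsf a$ constant, and zero mass gives $G=0$. This contradiction proves the claim.

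In general, $\bar f$ solves the equation with source $\bar q$. Compare it on each unit time interval with the homogeneous solution having the same initial value. The energy inequality gives
$$\|\bar f(l+1)\|\le\vartheta_1\|\bar f(l)\|+\int_l^{l+1}\|q\|,$$
and the same bound with $\vartheta_1$ replaced by $1$ at intermediate times. Iterating proves the lemma. $\square$

## 6. Proof of Theorem 1

Let $F$ be the maximal solution from Lemma 7, let $T$ be smaller than its lifespan, and put $f=F-\mu$. All constants below are independent of $T$ and $F_0$. Define
$$\varrho(t,x)=\|\mu^{-a}f\|_{L^{12/5}_v},\qquad A=A(T)=\|e^{\lambda t}\varrho\|_{L^4((0,T)\times\Omega)}=\|e^{\lambda t}\mu^{-a}f\|_{Z_3}.$$
Here $2\lambda=\min(\nu_0,\lambda_1,c_0)$, and $c_0$ is the constant of Step 1, which does not depend on $\lambda$. In Steps 1–3 we assume $A\le1$.

### Step 1. Damping at most times

We show that there are $c_0>0$ and $E\subset[0,T]$ with $|E|\le C$ such that
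$$R(F)\ge c_0\quad\text{a.e. on }\{t\notin E\}. \tag{6.1}$$

We have $Df+\nu f=Q^+(F,F)-Q^+(\mu,\mu)-FR(f)$. Let $f_-=\max(-f,0)$. Then $F\ge\mu-f_-\ge0$, so
$$Q^+(F,F)\ge Q^+(\mu,\mu)-Q^+(f_-,\mu)-Q^+(\mu,f_-).$$
Where $f<0$ we also have $F\le\mu$. By (4.3) and Lemma 6(d),
$$Df_-+\nu f_-\le\mu^a\bar K(\mu^{-a}|f|)\le C\varrho .$$

For $t\ge\tau_0$ and $v\in\mathcal V_x$, use (2.3) and $f_-\le\mu$ to get
$$f_-(t,x,v)\le e^{-\nu_0\tau_0}\mu+C\int_0^{\tau_0}\varrho(t-\tau,X_{-\tau}(x,v))\,d\tau .$$
Integrate over $\mathcal V_x$, using Hölder's inequality and (2.1). This gives a fixed $c_1>0$ with
$$\int_{\mathcal V_x}\min(F,\mu)\,dv\ge2c_1-\zeta(t),\qquad \zeta(t)=C\int_0^{\tau_0}\tau^{-3/4}\|\varrho(t-\tau)\|_{L^4_x}\,d\tau .$$

Young's inequality gives $\|\zeta\|_{L^4}\le CA\le C$. So the set $E=\{t\le\tau_0\}\cup\{\zeta>c_1\}$ has bounded measure. For $t\notin E$, the function $\min(F,\mu)$ is bounded by $\|\mu\|_\infty$ and has mass at least $c_1$. At least $c_1/2$ of this mass lies outside any ball of a fixed small radius. This proves (6.1).

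### Step 2. Decay in a weak norm

We show that
$$\|e^{\lambda t}f\|_{L^2(\mathcal D)}\le C(\varepsilon+A^2). \tag{6.2}$$

We have $Df+\nu f=Kf+Q(f,f)$. Let $f_1$ be the solution bounded in $X_{a/2,4}$ of
$$Df_1+\nu f_1=\mathbf 1_{|v|>L}Kf_1+Q(f,f),\qquad f_1(0)=f(0),$$
with diffuse reflection. Lemma 6(a) and Hölder's inequality give
$$\|\mu^{-a/2}Q(f,f)\|_{L^2_v}\le C\varrho^2,\qquad \|\mu^{-a/2}f(0)\|_{L^2}\le C\varepsilon .$$

Apply Lemma 5 to $e^{\lambda t}|f_1|$ with $p=2$ and $W=\mu^{-a/2}$. By Lemma 6(d), used with $a/2$ in place of $a$, the term containing $K$ carries a factor $CL^{-1/2}$. Fix $L$ so large that it is absorbed. Then
$$\|e^{\lambda t}\mu^{-a/2}f_1\|_{L^2(\mathcal D)}\le C(\varepsilon+A^2).$$

The difference $f_2=f-f_1$ has zero initial value and solves
$$Df_2+\nu f_2-Kf_2=q:=\mathbf 1_{|v|\le L}Kf_1.$$
The source is bounded and compactly supported in $v$. By existence and uniqueness for the linear problem, $f_2$ is therefore bounded in $X_{3/4,0}$. Also $\|\mu^{-1/2}q\|_2\le C\|\mu^{-a/2}f_1\|_2$, and $\iint f_2=-\iint f_1$ by conservation of mass. Lemma 8 and Young's inequality in time now prove (6.2).

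### Step 3. The critical estimate

Put
$$\kappa(t)=\exp\big(\lambda t-2\lambda|E\cap[0,t]|\big),\qquad g=\kappa\,\mu^{-a}|f| .$$
Then $ce^{\lambda t}\le\kappa\le e^{\lambda t}$. By (6.1) and $R(F)\ge0$, we have $R(F)-\kappa'/\kappa\ge\lambda$. The equation $Df+R(F)f=Kf+Q^+(f,f)$ thus yields
$$Dg+\lambda g\le\bar Kg+C\,\Gamma(g,g). \tag{6.3}$$
Lemma 5 applies to $\phi=\mu^ag$ whenever $0\le m\le\beta-4/p$.

Let $p\in\{3,5\}$. The function $\|g\|_{L^2(|v|\le2L)}$ in Lemma 6(e) is bounded in $L^2_{t,x}$ by (6.2). It is bounded in $L^{4p/3}_{t,x}$ by $C_L\|w^mg\|_{Z_p}$. Interpolation and Young's inequality therefore give, for any $\eta>0$,
$$\|w^m\bar Kg\|_{L^p(\mathcal D)}\le\eta\|w^mg\|_{Y_p}+C_\eta(\varepsilon+A^2). \tag{6.4}$$

By (3.1) and Lemma 6(a), $\|\Gamma(g,g)\|_{N_3}\le CA^2$. Lemma 5 with $p=3$ and $m=0$ now gives
$$A\le C\|g\|_{Y_3}\le C_0(\varepsilon+A^2).$$
The function $A(T)$ is continuous and $A(0)=0$. If $\varepsilon_0$ is small, a continuity argument removes the assumption $A\le1$ and gives
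$$A+\|g\|_{Y_3}\le C\varepsilon \tag{6.5}$$
for every $T$ below the lifespan. This is the $L^3$ estimate of the theorem. Note also that $\varepsilon\le CM$.

### Step 4. All finite exponents

Put $h_p=w^{\beta-4/p}g$, so that $\|h_p(0)\|_p\le C_pM$. By (3.1) and Lemma 6(b),
$$\|w^{\beta-4/5}\Gamma(g,g)\|_{N_5}\le C\|g\|_{Z_3}\|h_5\|_{Z_5}\le C\varepsilon\|h_5\|_{Y_5},$$
because $\frac14+\frac3{20}=\frac25$. Decrease $\varepsilon_0$ for the last time. Lemma 5 and (6.4) give $\|h_5\|_{Y_5}\le CM$.

Now let $p\ge5$ and $q=4p/3$. The weight exponent in $h_q$ exceeds that in $h_p$ by $1/p<1/3$. So Lemma 6(c) and (d) give
$$\|w^{\beta-4/q}\Gamma(g,g)\|_{L^\infty_v}\le C\|h_p\|^2_{L^{4p/5}_v},\qquad \|w^{\beta-4/q}\bar Kg\|_{L^q_v}\le C\|h_p\|_{L^{4p/5}_v}.$$
By (3.1) and Lemma 5,
$$\|h_q\|_{Y_q}\le C_q\big(M+\|h_p\|_{Z_p}+\|h_p\|_{Z_p}^2\big).$$

Write $\mathcal P(M)$ for any bound of the form $C(M+M^k)$. By induction, $\|h_p\|_{Y_p}\le\mathcal P(M)$ for each $p=5(4/3)^i$. Put
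$$\mathcal N(t,x)=\|w^{\beta-1/3}g\|_{L^{12}_v}.$$
For $p\ge15$, Hölder's inequality gives $\mathcal N\le C\|h_p\|_{L^{4p/5}_v}$, since $\frac13-\frac4p>3\big(\frac1{12}-\frac5{4p}\big)$. Interpolating between these exponents, we obtain
$$\|\mathcal N\|_{L^s_{t,x}}\le\mathcal P(M)\qquad\text{for each fixed }s\in[24,\infty). \tag{6.6}$$

### Step 5. The supremum norm

Let $h=w^\beta g$. By (6.3) and Lemma 6(c), (d),
$$Dh+\lambda h\le\Theta(t,x):=C(\mathcal N+\mathcal N^2).$$
Extend $\Theta$ by zero, and put
$$\mathcal I(t,x,v)=\int_0^te^{-\lambda\tau}\Theta(t-\tau,X_{-\tau}(x,v))\,d\tau .$$
Let $r$ be the exponent of Lemma 4. Hölder's inequality, Lemma 4 applied to $\Theta^{12}$, and (6.6) give, for every $t$ and every $x\in\bar\Omega$,
$$\|w^{-1/3}\mathcal I(t,x,\cdot)\|_{L^{12}_v}\le C\|\Theta\|_{L^{12r}}\le\mathcal P(M). \tag{6.7}$$

Use (3.3) with $\phi=\mu^ag$ and $S=w^{-\beta}\mu^a\Theta$. We have $w^\beta\mu^{-a}\phi_1\le M+\mathcal I$. So (6.7) gives $\mathcal J\phi_1\le\mathcal P(M)$, and (2.4) gives $\|j\|_\infty\le\mathcal P(M)$. Therefore
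$$h\le\mathcal P(M)+\mathcal I. \tag{6.8}$$

By (6.7) and (6.8), $\|\mathcal N\|_\infty\le\mathcal P(M)$. Hence $\|\Theta\|_\infty\le\mathcal P(M)$, and a second use of (6.8) gives $\|h\|_\infty\le\mathcal P(M)$. That is,
$$\|f(t)\|_{a,\beta}\le C(M+M^k)e^{-\lambda t}.$$
This bound does not depend on $T$, so the solution is global by Lemma 7. $\square$

## 7. Proof of Corollary 2

Let $f_0=F_0-\mu$, and let $\mathfrak e$ be the integrand of $\mathcal E(F_0)$. For $s\ge-1$ we have
$$(1+s)\log(1+s)-s\ge\tfrac12|s|\log(1+|s|).$$
Hence $\mathfrak e\ge\frac12|f_0|\log(1+|f_0|/\mu)$.

Suppose $y:=\mu^{-a_0}|f_0|\le CM$. Then $|f_0|/\mu\ge cy$. Since $y^2/\log(1+cy)$ is increasing,
$$\mu^{-2a_0}|f_0|^3=|f_0|\,y^2\le\frac{2\mathfrak e\,y^2}{\log(1+cy)}\le C\frac{M^2}{\log M}\,\mathfrak e. \tag{7.1}$$
With $a=2a_0/3$, integration gives $\varepsilon^3\le CM^2\mathcal E(F_0)/\log M$. Also $\|f_0\|_{a,\beta}\le CM$. This proves part 1.

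For part 2, use (7.1) with $a_0=a$ on $|v|\le L$, and the pointwise bound on $|v|>L$. This gives
$$\varepsilon^3\le CM^2e^{aL^2/2}\mathcal E(F_0)+CM^3L^{3-3\beta}.$$
Take $L=C_1M^{1/(\beta-1)}$ with $C_1$ large. $\square$

## 8. Proof of Theorem 3

**Lemma 9.** Assume $b\ge c|\cos\theta|$. There is $C_*$ with the following property. Let $V\ge C_*$, $\ t_*\le1$ and $B(x_0,12t_*)\subset\Omega$. Let $F$ be a solution on $[0,t_*]$, in some $X_{a',4}$, with $R(F)\le\langle v\rangle/t_*$. Suppose that
$$\mu^{-a}F_0\ge C_*V/t_*\quad\text{on }B(x_0,12t_*)\times\{V/2\le|v|\le2V\}.$$
Then $G=\mu^{-a}F$ is not essentially bounded on $[0,t_*]\times\Omega\times\mathbb R^3$.

*Proof.* The lower bound on $b$ gives $DG+R(F)G\ge c\,\Gamma(G,G)$. Put
$$V_i=2^{i/2}V,\qquad \delta_i=2^{-i-2},\qquad S_i=\big\{v:\big||v|/V_i-1\big|\le\delta_i\big\}.$$
We first claim that
$$\Gamma(\mathbf 1_{S_i},\mathbf 1_{S_i})(v)\ge c\,\delta_i^4\qquad\text{if }\big||v|/V_{i+1}-1\big|\le\tfrac34\delta_i. \tag{8.1}$$

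Write $v',u'=\frac{v+u}2\pm\frac{|v-u|}2\xi$ with $\xi\in S^2$. The measure $|\cos\theta|\,d\omega$ becomes a constant multiple of $d\xi$. The lengths $|v'|$ and $|u'|$ differ from $|v|\sqrt{(1\pm\xi\cdot\hat v)/2}$ by at most $|u|$. So both velocities lie in $S_i$ when $|u|\le\delta_i/16$ and $|\xi\cdot\hat v|\le\delta_i/16$. This proves (8.1).

Let $\ell=t_*/V$ and define
$$\mathcal R_i=[(1-2^{-i})\ell,\ \ell]\times B(x_0,10\cdot2^{-i/2}t_*)\times S_i .$$
Take $C_*$ so large that $V\ge1$ and $V^2\ge8\|\nabla\Phi\|_\infty$.

A backward trajectory from $\mathcal R_0$ stays in $B(x_0,12t_*)\times\{V/2\le|v|\le2V\}$ until time $0$. Along it $\int R(F)\le3$. So $G\ge m_0:=e^{-3}C_*/\ell$ on $\mathcal R_0$.

Suppose $G\ge m_i$ a.e. on $\mathcal R_i$. Follow a trajectory backward from $\mathcal R_{i+1}$ for the time $2^{-i-1}\ell$. Its velocity changes by at most $V_{i+1}\delta_i/4$, so (8.1) applies along it. Its position changes by at most $\sqrt2\cdot2^{-i/2}t_*$, so $(t,x)$ stays in the range of $\mathcal R_i$. Again $\int R(F)\le3$. Hence, on $\mathcal R_{i+1}$,
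$$G\ge m_{i+1}:=c_2\,2^{-5i}\,\ell\,m_i^2,$$
with $c_2$ independent of $i$, $V$, $t_*$ and $C_*$.

The numbers $z_i=c_22^{-5i-5}\ell m_i$ satisfy $z_{i+1}=z_i^2$. If $C_*$ is large then $z_0\ge2$, so $m_i\to\infty$. Each $\mathcal R_i$ has positive measure, which proves the lemma. $\square$

In both examples below, $\vartheta\in(0,1)$ is chosen so that $F_0$ has the mass of $\mu$. Suppose a solution in $X_{a,0}$ exists on $[0,1]$. For $a'<a$ it lies in $X_{a',4}$, so it coincides with the solution of Lemma 7. If $\|F_0\|_{a',4}\le M'$ with $M'\ge1$, it follows that
$$R(F)\le\langle v\rangle/t_*\ \text{ on }[0,t_*],\qquad t_*=c'/M',$$
for any sufficiently small $c'$, depending on $a'$ but not on the data. In each case we obtain a contradiction with Lemma 9.

**Type 1.** Fix $x_0\in\Omega$ and take, for large $\Lambda$,
$$F_0=\vartheta\mu+\Lambda\,\mathbf 1_{|x-x_0|<1/\Lambda}\,\mathbf 1_{|v|\le2V}.$$
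With $a'=a/32$ we may take $M'=C\Lambda V^4e^{aV^2/16}$. Then $12t_*\le1/\Lambda$ if $c'$ is small. On the set required by Lemma 9 we have $\mu^{-a}F_0\ge c\Lambda e^{aV^2/8}$. So the lemma applies once $e^{aV^2/16}\ge CV^5$.

Fix such a $V$; it does not depend on $\Lambda$. Then $1-\vartheta=O(\Lambda^{-2})$ and $F_0\le C\Lambda\mu$. The bump occupies a set of measure $O(\Lambda^{-3})$. Thus $\mathcal E(F_0)\le C\Lambda^{-2}\log\Lambda$, and the weighted $L^p$ norm of $F_0-\mu$ is $O(\Lambda^{1-3/p})$. Take $\Lambda=M/C$.

**Type 2.** Let $a'=a/2$ and $M'=\|\mu\|_{a',4}+1$. Then $t_*$ is a fixed constant, which we take small enough that $B(x_0,12t_*)\subset\Omega$. Put
$$F_0=\vartheta\mu+(C_*V/t_*)\,\mu^a\,\mathbf 1_{V/2\le|v|\le2V}.$$
For large $V$ we have $\|F_0\|_{a',4}\le M'$, so Lemma 9 applies. Moreover $1-\vartheta\le e^{-cV^2}$, $\ \mathcal E(F_0)\le e^{-cV^2}$ and $\|F_0-\mu\|_{a,\beta}\le CV^{\beta+1}$. Take $V=(M/C)^{1/(\beta+1)}$. $\square$
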